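# One scale at a time: a short proof of the (1+e) bound for randomized online span minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calinescu, Călinescu and Wan proved that online span minimization has a $(1+e)$-competitive randomized algorithm running in $O(n\log n)$ time. We give a simpler proof. Each class of job lengths can be scheduled and analysed on its own, which reduces the theorem to one counting argument and one change of variables. We also give short proofs that the ratio of the algorithm is exactly $1+e$, and that no algorithm has ratio below $e$, even with restarts and lookahead. No outside result is used.

## 1. Introduction

A job $j$ has a release time $r_j$, a length $p_j>0$ and a deadline $d_j\ge r_j+p_j$. A schedule runs each job in a half-open interval of length $p_j$ inside its *window* $[r_j,d_j)$. Any number of jobs may run at once. The union of the runs is the *busy set*, its maximal intervals are its *blocks*, and its measure is the *span*.

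An online algorithm learns of job $j$ at time $r_j$. Write $\mathrm{ALG}$ for its span and $\mathrm{opt}$ for the minimum span. A randomized algorithm is *$c$-competitive* if $\mathbb E[\mathrm{ALG}]\le c\cdot\mathrm{opt}$ on every instance fixed in advance (an oblivious adversary).

### Previous results

For deterministic algorithms, the best known upper bound is $5$, by Koehler and Khuller [2], and the best known lower bound is $4$, by Liu and Tang [3]. For randomized algorithms, the best known bounds are $1+e$ and $e$, both by Calinescu, Călinescu and Wan [1]. Their main theorem is the following.

**Theorem 1** ([1, Theorem 1]). *There is a $(1+e)$-competitive randomized online algorithm for span minimization, with running time $O(n\log n)$ on $n$ jobs.*

The only previous proof I know is the one in [1, §2], which builds on [2]. For each optimal block, it considers the algorithm's intervals that are opened by jobs of that block but are not contained in it. It then takes three steps:

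1. A case analysis on release times shows that these intervals grow by successive factors of at least $e$.
2. A geometric series bounds their total length in terms of the last one.
3. The last one is bounded by a random rounding of the block's length, whose mean is computed by a two-case integral.

### What is new

The bounds are those of [1]. The contribution is the proofs.

The proof of Theorem 1 in Section 2 needs none of the three steps above, because it never compares intervals of different lengths. It counts the wasted intervals at a single scale $x$ by the number $N(x)$ of optimal blocks longer than $x$, and then uses $\int_0^\infty N(x)\,dx=\mathrm{opt}$. It also shows that the algorithm of [1] can drop all interaction between length classes at no loss in the ratio. The same proof covers the original algorithm.

Sections 3 and 4 reprove the two companion results, tightness and the lower bound $e$. They are not needed for Theorem 1. The tight example avoids the nested time scales of [1, Appendix B]. The lower bound is proved directly, whereas [1, §4] reduces from the Button problem and imports a theorem of Shin et al. about that problem.

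### Credit for the ingredients

Opening an interval when a job can wait no longer comes from [2] and from Ren and Tang [4]. Ren and Tang also used separate length classes, in an algorithm with ratio about $11.9$. Setting aside the intervals that lie inside the optimum comes from [2]. For jobs of equal length, versions of our Lemma 2 appear in [5, §2.1] and [6, §3.1]. The randomly shifted geometric grid, also used in [1], is standard in online bidding [7].

Section 4 keeps the nested rounds of [1, 3] and uses the usual hard distribution for bidding. A distributional lower bound of $e$ for the related line aggregation problem appears in [8].

## 2. Proof of Theorem 1

### The algorithm

Draw $u$ uniformly from $[0,1)$ and let $X=\{e^{k+u}:k\in\mathbb Z\}$. For $x\in X$, *class $x$* consists of the jobs with $x<p_j\le ex$.

Each class is scheduled on its own. Class $x$ keeps a list of waiting jobs and a closing time $T$, initially $-\infty$.

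- When job $j$ is released, start it if $r_j+p_j\le T$. Otherwise it waits.
- When a waiting job $j$ reaches its latest start time $t=d_j-p_j$, it *opens the slot* $[t,t+ex)$: set $T=t+ex$ and start all waiting jobs of the class.

At equal times, releases are handled first. No job waits beyond its latest start time, so the schedule is feasible. Every job runs inside a slot.

### The analysis

Fix an optimal schedule, independently of $u$, with busy set $S$. For $x>0$, let $N(x)$ be the number of blocks of $S$ longer than $x$.

**Lemma 2.** *At most $N(x)$ slots of class $x$ are not contained in $S$.*

*Proof.* Let $[t_1,T_1),[t_2,T_2),\dots$ be the slots of the class in order, and put $T_0=-\infty$. Let $j$ be the job that opens slot $i$. Every opening empties the waiting list, so $j$ was released while $T=T_{i-1}$. Since it waited, $r_j+p_j>T_{i-1}$. Hence the block $[a,b)$ in which the optimal schedule runs $j$ satisfies
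$$a\le d_j-p_j=t_i,\qquad b\ge r_j+p_j>T_{i-1},\qquad b-a\ge p_j>x .$$
If slot $i$ is not contained in $S$, then $b<T_i$, so a block longer than $x$ ends in $(T_{i-1},T_i)$. These intervals are disjoint for different $i$. ∎

For any measurable $f\ge0$, the substitution $x=e^{k+u}$ gives
$$\mathbb E\sum_{x\in X}x f(x)=\sum_{k\in\mathbb Z}\int_0^1 e^{k+u}f(e^{k+u})\,du=\int_0^\infty f(x)\,dx. \tag{1}$$
The slots contained in $S$ together cover at most $\mathrm{opt}$, and each slot of class $x$ has length $ex$. So Lemma 2 and (1) give
$$\mathbb E[\mathrm{ALG}]\le \mathrm{opt}+\mathbb E\sum_{x\in X}ex\,N(x)=\mathrm{opt}+e\int_0^\infty N(x)\,dx=(1+e)\,\mathrm{opt}.$$
The last step holds because a block of length $L$ contributes exactly $L$ to the integral.

### The running time

Keep the classes seen so far in a balanced search tree. Job $j$ belongs to the class with index $k=\lceil\ln p_j-u\rceil-1$. Keep the latest start times in one heap, and discard entries of already started jobs when they reach the top. Each job causes $O(1)$ list, tree and heap operations, so the total time is $O(n\log n)$. As in [1], real arithmetic and rounding to the grid have unit cost.

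This proves Theorem 1. ∎

**Remark (the original algorithm).** The algorithm of [1] opens slots by the same rule, but lets a job use a slot of any class in which it fits. The job that opens slot $i$ of its class must still have missed slot $i-1$ of that class, so again $r_j+p_j>T_{i-1}$. The rest of the analysis is unchanged.

**Remark (the deterministic bound).** Take $X=\{2^k:k\in\mathbb Z\}$ and replace $e$ by $2$. Since $\sum_{x\in X,\,x<L}2x<4L$, Lemma 2 gives $\mathrm{ALG}\le5\,\mathrm{opt}$, the ratio of [2].

## 3. The ratio is exactly 1+e

**Theorem 3** (cf. [1, Appendix B]). *The algorithm of Section 2 and the algorithm of [1] both have competitive ratio exactly $1+e$.*

*Proof.* Fix a positive integer $m$. Let $P=\{e^{i/m}: i\in\mathbb Z,\ -m^2\le i\le m\}$, and let $q_1<\dots<q_h=1$ be the elements of $P$ that are at most $1$.

The instance has $m$ consecutive rounds, each of duration $3(h+1)$. Let $Z$ be the time at which the last round ends. The round starting at time $s$ contains:

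- *rigid* jobs ($d_j=r_j+p_j$) of length at most $e^{-m}$ whose windows tile $[s,s+1)$;
- for each $i\le h$, an *urgent* job of length $q_i$, released at $s$, with latest start time $s+3i$;
- for each $p\in P$, a *patient* job of length $p$, released at $s$, with deadline $Z+3$.

Run the rigid and urgent jobs in the first time unit of their round, and start all patient jobs at $Z$. This shows $\mathrm{opt}\le m+e$.

Now consider either algorithm. Before time $Z$, only rigid and urgent jobs open slots. These slots are shorter than $3$, so they close within their round.

Fix a round and some $x\in X\cap[e^{-m},1)$. In this round, class $x$ has no rigid job, at least one urgent job, and a patient job of length at least $e^{1-1/m}x$. Let $q_i$ be the length of its shortest urgent job. Every slot opened in the round before time $s+3i$ belongs to a smaller class. Such a slot has length at most $x$, so it cannot hold a job of class $x$. Hence the patient job starts at $s+3i$ and ends before $s+3i+3$.

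Different classes have different $i$, so these runs are disjoint from one another and from $[s,s+1)$, which the rigid jobs fill. By (1), the expected span within each round is at least $1+e^{1-1/m}(1-e^{-m})$. The competitive ratio is therefore at least
$$\frac{m}{m+e}\Bigl(1+e^{1-1/m}(1-e^{-m})\Bigr),$$
which tends to $1+e$. ∎

## 4. No algorithm has ratio below e

With *lookahead* $\ell$, job $j$ is revealed at time $r_j-\ell$. With *restarts*, the algorithm may abort runs finitely many times. Aborted runs count towards the span, and every job still needs one complete run. An instance is *laminar* if any two windows are nested or disjoint.

**Theorem 4** ([1, Theorem 3]). *No randomized online algorithm has competitive ratio less than $e$. This holds even on laminar instances, with restarts, with the maximum length $p_{\max}$ known in advance, and with a lookahead that is any function of $p_{\max}$.*

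*Proof.* Fix $\gamma>1$ and positive integers $m,R$. We build a random instance with $p_{\max}=\gamma^m$, independently of the algorithm's coins. Let $\ell$ be the corresponding lookahead.

**The instance.** Round $q=1,\dots,R$ takes place in an interval $W_q$, cut into $m+2$ equal half-open *cells* numbered $0,\dots,m+1$. At the start of $W_q$, release jobs $0,\dots,m$. Job $i$ has length $\gamma^i$, and its deadline is the end of cell $i$.

Independently of the other rounds, draw $K\in\{0,\dots,m\}$ with $\Pr[K\ge i]=\gamma^{-i}$ for $0\le i\le m$. Let $W_{q+1}$ be the second half of cell $K+1$.

Take $W_1$ to start after time $\ell$ and to be so long that $|W_{R+1}|>\max(\gamma^m,\ell)$. Then every half-cell is longer than both $\gamma^m$ and $\ell$. The windows of one round are nested, and all later windows lie in a single cell of that round, so the instance is laminar.

**The offline cost.** In each round, start jobs $0,\dots,K$ on release, at cost $\gamma^K$. The window of every remaining job contains $W_{R+1}$, so all of them can run there together at cost at most $\gamma^m$. Since
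$$\mathbb E[\gamma^K]=1+\sum_{i=1}^m(\gamma^i-\gamma^{i-1})\gamma^{-i}=1+m(1-1/\gamma)\le 1+m\ln\gamma,$$
we have $\mathbb E[\mathrm{opt}]\le R(1+m\ln\gamma)+\gamma^m$.

**The online cost.** Charge to each round the algorithm's busy time in its cells $0,\dots,K$. These periods are disjoint for different rounds.

Fix a round, the draws of the earlier rounds, and the algorithm's coins. Let $B$ be the algorithm's busy set within cells $0,\dots,m$ when $K=m$. Whatever $K$ is, the next round is revealed only after cell $K$ ends, so the actual busy set agrees with $B$ on cells $0,\dots,K$. The expected charge is therefore the *weight* of $B$, where a unit of time in cell $i$ weighs $\gamma^{-i}$.

Consider a block of $B$ that begins in cell $i$ and contains complete runs of $h\ge1$ jobs of this round. Their deadlines force all their indices to be at least $i$, so one of them has length at least $\gamma^{i+h-1}$. The block is at least this long. As cells are longer than any job, its first $\gamma^{i+h-1}$ units lie in cells $i$ and $i+1$. Using $e^z\ge ez$, we see that its weight is at least
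$$\gamma^{i+h-1}\gamma^{-(i+1)}=\gamma^{-2}e^{h\ln\gamma}\ge\gamma^{-2}\,e\,h\ln\gamma .$$
Every job of the round has a complete run in some block of $B$. Summing over blocks and then over rounds gives $\mathbb E[\mathrm{ALG}]\ge R\,\gamma^{-2}e\,(m+1)\ln\gamma$.

**Conclusion.** A $c$-competitive algorithm satisfies $\mathbb E[\mathrm{ALG}]\le c\,\mathbb E[\mathrm{opt}]$ on this random instance. Hence
$$c\ge\frac{R\,\gamma^{-2}e\,(m+1)\ln\gamma}{R(1+m\ln\gamma)+\gamma^m}.$$
Let $R\to\infty$, then $m\to\infty$, then $\gamma\to1$. This gives $c\ge e$. ∎

## References

1. A. Calinescu, G. Călinescu and P.-J. Wan. *On randomized online span minimization.* arXiv:2608.08372, 2026.
2. F. Koehler and S. Khuller. *Busy time scheduling on a bounded number of machines.* WADS 2017.
3. M. Liu and X. Tang. *Scheduling jobs for minimum span: improved bounds and learning-augmented algorithms.* Brief announcement, SPAA 2024.
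4. R. Ren and X. Tang. *Online flexible job scheduling for minimum span.* SPAA 2017.
5. S. Albers and G. W. van der Heijden. *Online busy time scheduling with flexible jobs.* arXiv:2405.08595.
6. M. Liu, S. Khuller and X. Tang. *Online span minimization for flexible uniform jobs.* arXiv:2606.06681, 2026.
7. M. Chrobak, C. Kenyon, J. Noga and N. E. Young. *Incremental medians via online bidding.* Algorithmica 50, 2008. arXiv:cs/0504103.
8. *Learning-augmented and randomized algorithms for line aggregation with delays.* arXiv:2607.27807, 2026.
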